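\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\sc Hamiltonian structures and Liouville integrability\\[0.1cm] of generalised hydrodynamics}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Generalised hydrodynamics (GHD) governs the Euler-scale motion of quasi-particles in integrable many-body systems. Bonnemain, Caudrelier and Doyon found a Poisson bracket for it and, in the absence of forces, a family of commuting integrals, whose completeness they left open. We show that this family is incomplete as soon as the occupation function has more than one hump in space. We construct a larger commuting family from the level curves of the occupation function, and prove that it is complete at every density satisfying an explicit generic condition. Force-free GHD is thus Liouville integrable, whether or not position and spectral parameter are periodic. We also prove the Jacobi identity without linearising the bracket. This settles the doubly periodic case, and gives a Hamiltonian structure to GHD with a space-dependent coupling. On the plane we obtain angle variables, and infinitely many compatible Poisson brackets for general interaction kernels.
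\end{abstract}

\tableofcontents

\section{Introduction}

At the Euler scale, a many-body system is described by the densities of its conserved charges. For an integrable system in one dimension these are collected into one function $\rho(x,\theta,t)$, the density of quasi-particles with position $x$ and spectral parameter $\theta$. It obeys the equation of generalised hydrodynamics (GHD) \cite{CDY,BCDF,DY},
\begin{equation}\label{ghdintro}
\p_t\rho+\p_x(v^{\rm eff}\rho)+\p_\theta(a^{\rm eff}\rho)=0,
\end{equation}
where the effective velocity and acceleration depend on $\rho$ through linear integral equations. For $a^{\rm eff}=0$ this is also the kinetic equation of soliton gases \cite{El}.

Is \eqref{ghdintro} itself an integrable Hamiltonian system? Its finite-component reductions are integrable and have Hamiltonian structures \cite{EKPZ,Bul,VF,Ver}. The full force-free equation can be reduced to integral equations in which time is a parameter \cite{DSY,HD}. The closest work to ours is that of Bonnemain, Caudrelier and Doyon (BCD) \cite{BCD}. They showed that the total energy generates \eqref{ghdintro} under the bracket
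\begin{equation}\label{bcd}
\{F,G\}=\int\dd x\,\dd\theta\;\nu\,\big[F'_x(G'_\theta)^{\rm dr}-G'_x(F'_\theta)^{\rm dr}\big],
\end{equation}
and that in the force-free case the functionals
\begin{equation}\label{Qf}
\tilde Q_f=\int\dd x\,\dd\theta\;\sigma\,f(\nu,\theta)
\end{equation}
are conserved and commute. Here $F'=\delta F/\delta\rho$, ${}^{\rm dr}$ is the dressing, $\sigma=2\pi\rho_{\rm s}$ is the density of states, and $\nu=\rho/\sigma$ is the occupation function (the usual one divided by $2\pi$).

Four questions are left open in \cite{BCD}. Is the family \eqref{Qf} large enough for Liouville integrability? Does \eqref{bcd} satisfy the Jacobi identity when both $x$ and $\theta$ are periodic? Can the formalism accommodate the space-dependent couplings of Bastianello, Alba and Caux \cite{BAC}? Is there a second Hamiltonian structure, as there is for hard rods \cite{VF}?

In this paper we answer all four. Our main result concerns the first. On the line, the $\tilde Q_f$ only record the total number of states in $\{x:\nu(x,\lambda)>c\}$, for each level $c$ and spectral parameter $\lambda$. We show that they miss infinitely many degrees of freedom when this set has several components. We then define a pairing $x^-\leftrightarrow x^+$ of the solutions of $\nu(x,\lambda)=c$, by following the level curve of $\nu$ through the region $\theta<\lambda$. The \emph{widths}
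\begin{equation}\label{Wintro}
W(c,\lambda)=\int_{x^-}^{x^+}\dd x\,\sigma(x,\lambda),
\end{equation}
one for each pair, are conserved and commute. Together with the $\tilde Q_f$ they are complete: at a generic density, their differentials cut out a Lagrangian subspace of the tangent space to the symplectic leaf (Theorem \ref{thint}). This holds on the plane, on both cylinders and on the torus.

The other three questions have positive answers, which follow from one construction. We isolate two identities on the GHD data and show that they imply the Jacobi identity, with no change of coordinates (Theorem \ref{thham}). For a space-dependent scattering phase $\phi(x;\theta,\theta')$, the bracket is \eqref{bcd} plus the term
\begin{equation}\label{extra}
-\int\dd x\,\dd\theta\,\dd\theta'\;\p_x\phi(x;\theta,\theta')\,
\big(\nu(F'_\theta)^{\rm dr}\big)(x,\theta)\,\big(\nu(G'_\theta)^{\rm dr}\big)(x,\theta').
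\end{equation}
On the plane, the same construction embeds \eqref{bcd} in a linear space of Poisson brackets, labelled by an arbitrary function of $\theta$ (Theorem \ref{thmulti}).

Section \ref{secdata} sets up the data and the phase space. The results are stated in Section \ref{secmain} and compared with earlier work in Section \ref{secprev}. Their limitations are discussed in Section \ref{secdisc}. The proofs are in the appendices.

\section{GHD data and dressing}\label{secdata}

\subsection{Spectral phase space and general data}

Let $\Lambda=\mathcal L\times\mathcal P$, with $x\in\mathcal L$ and $\theta\in\mathcal P$, where each factor is either $\R$ or a circle. Densities belong to $C^\infty_c(\Lambda)$. Integrals of functions with no indicated measure are over $\Lambda$ with measure $\dd x\,\dd\theta$, and the subscripts $x,\theta$ denote derivatives. An \emph{operator} is a continuous linear map $A:C_c^\infty(\Lambda)\to C^\infty(\Lambda)$ whose transpose $A^*$ is a map of the same kind. A one-form $\beta=\beta_1\dd x+\beta_2\dd\theta$ is paired with a compactly supported current $j=(j^1,j^2)$ by $\langle\beta,j\rangle=\int(\beta_1j^1+\beta_2j^2)$.

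Our \emph{data} are a smooth function $\sigma_0$, an operator $S$, and a $2\times2$ matrix of operators $K$ taking currents to one-forms, such that
\begin{equation}\label{axioms}
\langle Kj,l\rangle=-\langle Kl,j\rangle,\qquad
\dd(Kj)=-S(\dv j)\,\dd x\wedge\dd\theta .
\end{equation}
For a density $\rho$ and a vector field $u=(v,a)$, set
\begin{equation}\label{B}
\sigma=\sigma_0+S\rho,\qquad \nu=\rho/\sigma,\qquad
B_\rho u=\sigma\,(v\,\dd\theta-a\,\dd x)+K(\rho u).
\end{equation}
The GHD equation with energy function $E\in C^\infty(\Lambda)$ is
\begin{equation}\label{ghd}
\p_t\rho+\dv(\rho u)=0,\qquad B_\rho u=\dd E .
\end{equation}

In the two physical cases below, $K$ is built from operators $T$ and $N=-N^*$ as
\begin{equation}\label{K}
Kj=(T^*j^2-Nj^1)\,\dd x-(Tj^1)\,\dd\theta .
\end{equation}
The first identity in \eqref{axioms} is then automatic, and the second is equivalent to
\begin{equation}\label{ST}
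\p_xT-\p_\theta N=S\p_x,\qquad \p_\theta T^*=S\p_\theta .
\end{equation}
The equation $B_\rho u=\dd E$ becomes
\begin{equation}\label{va}
(1-T\nu)(\sigma v)=E_\theta,\qquad (1-T^*\nu)(\sigma a)=-E_x-N(\rho v).
\end{equation}
The inverses of $1-T\nu$ and $1-T^*\nu$ are the dressing operations. In particular $\sigma v=(E_\theta)^{\rm dr}$.

\subsection{Spatially extended GHD}\label{secext}

We call the data \emph{spatially extended} if they have the form \eqref{K}, \eqref{ST} with $N=0$. The equation of \cite{BCD} is of this type. It is specified by a phase function $\Omega(x,\theta)$ and a symmetric kernel $\psi(x,\theta;x',\theta')$. One takes $\sigma_0=\Omega_{x\theta}$, and $S$, $T$, $T^*$ have kernels
\begin{equation}
\psi_{x\theta},\qquad-\psi_{x'\theta},\qquad-\psi_{x\theta'}
\end{equation}
respectively. Then \eqref{ST} is the equality of mixed derivatives, and \eqref{va} are the equations for $v^{\rm eff}$ and $a^{\rm eff}$ in \cite[Sec.~2.3]{BCD}. In periodic directions, only the mixed derivatives of $\Omega$ and $\psi$ need be periodic. Conventional GHD corresponds to $\psi=\frac12\sgn(x-x')\phi(\theta,\theta')$ with $\phi$ antisymmetric.

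\subsection{GHD with a space-dependent coupling}\label{secloc}

Let $\phi(x;\theta,\theta')=-\phi(x;\theta',\theta)$ be smooth, with first derivatives periodic in the periodic directions. Write $[g]$ for the operator that integrates against $g(x;\theta,\theta')$ in $\theta'$ at fixed $x$. The \emph{local} data are
\begin{equation}\label{local}
\sigma_0=P_\theta,\qquad S=T=[\phi_\theta],\qquad N=[\phi_x],
\end{equation}
where $P(x,\theta)$ is the momentum. Here $T^*=-[\phi_{\theta'}]$. The identities \eqref{ST} hold because $\p_xT-T\p_x=[\phi_{x\theta}]=\p_\theta N$ and $\p_\theta T^*=-[\phi_{\theta\theta'}]=T\p_\theta$.

For $\phi=-\Theta(\theta-\theta';\alpha(x))$, Eqs.~\eqref{ghd} and \eqref{va} are Eqs.~(4) and (6) of \cite{BAC} with a time-independent coupling $\alpha(x)$. The term $N(\rho v)$ is the collective force found there. When $\phi_x=0$ we recover conventional GHD, on any of the four spaces $\Lambda$.

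\subsection{Dynamical phase space}\label{secM}

A \emph{family} of densities is a function $\rho(s)(x,\theta)$, with $s$ in an open subset of some $\R^d$, which is jointly smooth and, locally in $s$, supported in a fixed compact subset of $\Lambda$. A set of densities is \emph{open} if its preimage under every family is open.

The dynamical phase space $\mathcal M$ is any open set on which the dressing is well defined, in the following sense:
\begin{itemize}
\item[(i)] $\sigma>0$, and $B_\rho$ is a bijection from smooth vector fields to smooth one-forms;
\item[(ii)] along any family in $\mathcal M$, $B_{\rho(s)}^{-1}\beta(s)$ is jointly smooth whenever $\beta(s)$ is.
\end{itemize}
Solutions of evolution equations are understood to be families in $\mathcal M$.

Appendix \ref{appdress} gives an explicit such set for smooth kernels and for local data. For the repulsive Lieb--Liniger gas, with any smooth coupling bounded away from zero, it contains all non-negative densities. For hard rods it contains all densities below close packing.

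\section{Hamiltonian structures and integrability}\label{secmain}

\subsection{Observables}

An \emph{observable} is a functional $F$, defined on an open subset of $\mathcal M$, such that along every family
\begin{equation}
\p_sF[\rho(s)]=\int F'[\rho(s)]\,\p_s\rho ,
\end{equation}
with $F'[\rho(s)](x,\theta)$ jointly smooth. Observables with a common domain form an algebra. It contains the linear functionals $Q_h=\int h\rho$, $h\in C^\infty(\Lambda)$.

\subsection{The Poisson bracket and its flows}

To an observable $F$ we attach a vector field on $\Lambda$ and a variation of the density,
\begin{equation}
u_F=(v_F,a_F)=B_\rho^{-1}\dd F',\qquad X_F=-\dv(\rho u_F),
\end{equation}
and we define
\begin{equation}\label{pb}
\{F,G\}=\int F'X_G=\langle\dd F',\rho u_G\rangle .
\end{equation}

\begin{theo}\label{thham}
For any of the four spaces $\Lambda$ and any data satisfying \eqref{axioms}, the bracket \eqref{pb} of two observables is an observable. The bracket is skew-symmetric and satisfies the Leibniz rule and the Jacobi identity. The flow generated by $Q_E$ is the GHD equation \eqref{ghd}.
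\end{theo}

The proof is in Appendix \ref{apppoisson}. For data of the form \eqref{K}, the equations \eqref{va} for $u_F$ and $u_G$ give
\begin{equation}\label{swap}
\int\rho a_GF'_\theta=\int\rho v_F\big(\sigma a_G-T^*(\rho a_G)\big)=-\int\rho v_F\big(G'_x+N(\rho v_G)\big),
\end{equation}
so that
\begin{equation}\label{pbv}
\{F,G\}=\int\rho\,(v_GF'_x-v_FG'_x)-\int\rho v_F\,N(\rho v_G).
\end{equation}
For $N=0$ this is \eqref{bcd}. Thus \eqref{bcd} is a Poisson bracket on the torus, as conjectured in \cite[Sec.~5.1]{BCD}. For local data the last term is \eqref{extra}, so the equation of \cite{BAC} with a static coupling is Hamiltonian.

Two consequences will be used below. For $N=0$, \eqref{swap} also gives
\begin{equation}\label{pba}
\{F,G\}=\int\rho\,(a_GF'_\theta-a_FG'_\theta).
\end{equation}
For any data, applying $\dd$ to $B_\rho u_F=\dd F'$ and using \eqref{axioms} gives
\begin{equation}\label{transport}
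SX_F=-\dv(\sigma u_F).
\end{equation}
Hence $\p_t\sigma+\dv(\sigma u_F)=0$ and $\p_t\nu+v_F\nu_x+a_F\nu_\theta=0$ along the flow of any observable $F$.

\subsection{Compatible Poisson brackets}\label{secmulti}

Take $\Lambda=\R^2$ and the data of \cite{BCD}, where $\psi$ is the kernel of an operator $\Psi=\Psi^*$. Then $S=\p_x\p_\theta\Psi$ and $T=\p_\theta\Psi\p_x$. Let $M=-\p_\theta\Psi\p_\theta$, the symmetric operator with kernel $\psi_{\theta\theta'}$. For a smooth function $w(\theta)$, define
\begin{equation}\label{pbw}
\{F,G\}_w=\int w\rho\,(a_GF'_\theta-a_FG'_\theta)-\int\rho a_F\,(wM-Mw)(\rho a_G).
\end{equation}
This is linear in $w$, and reduces to \eqref{pba} for $w=1$.

\begin{theo}\label{thmulti}
For every smooth $w$, \eqref{pbw} is a Poisson bracket. In particular, these brackets are all compatible. For functions $e,\tilde e$ of $\theta$ with $\tilde e_\theta=we_\theta$,
\begin{equation}\label{recursion}
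\{\,\cdot\,,Q_e\}_w=\{\,\cdot\,,Q_{\tilde e}\}.
\end{equation}
\end{theo}

See Appendix \ref{appmulti}. Force-free GHD, that is $E=E(\theta)$, is therefore Hamiltonian for every nowhere vanishing $w$, with Hamiltonian $Q_e$, $e_\theta=E_\theta/w$. Eq.~\eqref{recursion} is a recursion of Lenard--Magri type \cite{Magri} for the usual charges.

\subsection{Level curves and their widths}\label{secwidth}

For the rest of this section the data are spatially extended. Fix $\rho\in\mathcal M$, and let $c\ne0$ be a regular value of $\nu$. The level set $\Gamma_c=\{\nu=c\}$ is a finite union of disjoint circles. We orient them along $(\nu_\theta,-\nu_x)$, so that $\{\nu>c\}$ lies on the left. A point of $\Gamma_c$ is \emph{rising} if $\nu_x<0$, and \emph{falling} if $\nu_x>0$.

We call $(c,\lambda)$ \emph{regular} if, in addition, $\nu_x\ne0$ on $\Gamma_{c,\lambda}=\Gamma_c\cap\{\theta=\lambda\}$. The set $\Gamma_{c,\lambda}$ is then finite, and its rising and falling points alternate. Regularity is an open condition on $(c,\lambda,\rho)$. By Sard's theorem it holds for almost every $(c,\lambda)$.

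Let $(c,\lambda)$ be regular. Lift $\Gamma_c$ to the universal cover $\R^2$ and keep the part in the half-plane $\theta\le\lambda$. A component of this part that meets the line $\theta=\lambda$ is either a compact \emph{arc}, with a falling and a rising end, or a \emph{ray} going to $\theta=-\infty$. The points on the line are paired as follows.
\begin{itemize}
\item[(P1)] The two ends of an arc are paired.
\item[(P2)] If $\mathcal L=\R$, the ends of rays are paired from left to right: first with second, third with fourth, and so on. On the torus, each falling end of a ray is paired with the next end of a ray on its right.
\end{itemize}

When $\mathcal P=\R$ there are no rays, and (P1) is the whole rule. For example, suppose that the line meets $\{\nu>c\}$ in two intervals $(x_1,x_2)$ and $(x_3,x_4)$. If these are the two arms of a U-shaped region, the pairs are $\{x_1,x_4\}$ and $\{x_2,x_3\}$. If they belong to two separate convex regions, the pairs are $\{x_1,x_2\}$ and $\{x_3,x_4\}$.

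Rays come from circles that wind around a periodic $\mathcal P$, and each lift of such a circle contains exactly one ray. An arc cannot cross a ray, so an even number of points lie between two consecutive ends of rays. Ends of rays are therefore alternately rising and falling, and for $\mathcal L=\R$ they are even in number. The left-to-right order of the rays can be read off near $\theta=-\infty$. Hence (P2) pairs the lifted winding curves themselves, independently of $\lambda$.

Both rules commute with translations by periods. They therefore define an involution $\iota$ of $\Gamma_{c,\lambda}$, which exchanges rising and falling points. A small change of $(c,\lambda,\rho)$ moves the curves and the line by an isotopy, so $\iota$ is locally constant.

For paired points $z^\pm=(x^\pm,\lambda)$ in the cover, with $z^+$ rising, the width $W$ is given by \eqref{Wintro}. It may have either sign. Let $\Delta$ be a closed rectangle of regular values $(c,\lambda)$, and follow one pair continuously over $\Delta$. For $\chi$ smooth and supported in the interior of $\Delta$, the \emph{smeared width} is
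\begin{equation}\label{J}
J=\int\dd c\,\dd\lambda\;\chi(c,\lambda)\,W(c,\lambda).
\end{equation}
Its domain is the open set $\mathcal U_\Delta$ of densities for which all of $\Delta$ is regular, with the given number of pairs. If $\mathcal L=\R$, the pairs can be numbered by the positions of their rising points, and $J$ is single-valued on $\mathcal U_\Delta$. If $\mathcal L$ is a circle, the numbering is defined up to a cyclic permutation.

\subsection{A complete family of conserved quantities in involution}\label{seccomplete}

Let $\mathcal I_\rho$ consist of the smeared widths defined near $\rho$, and of the $\tilde Q_f$ with $f$ smooth and $f(0,\theta)=0$. The choice $f=\nu e(\theta)$ gives the charges $Q_e$, among which is the force-free Hamiltonian.

We say that a commuting family is \emph{complete at $\rho$} if, for any observables $F$ and $G$,
\begin{equation}\label{complete}
\{F,I\}[\rho]=\{G,I\}[\rho]=0\ \text{ for all $I$ in the family}\quad\Longrightarrow\quad\{F,G\}[\rho]=0 .
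\end{equation}
This is Liouville's condition, in a form that does not count dimensions (compare \cite{BJ}). Indeed, the tangent space to the symplectic leaf at $\rho$ is the space of all $X_F$, with symplectic form $(X_F,X_G)\mapsto\{F,G\}$. Let $L$ be the subspace annihilated by the differentials of the family. Involution gives $L^\perp\subset L$, and \eqref{complete} says that $L\subset L^\perp$. Together they say that $L$ is Lagrangian. On a leaf of finite dimension $2d$, this is equivalent to having $d$ independent commuting integrals.

The non-degeneracy condition we need is
\begin{equation}\label{generic}
\{(x,\theta):\nu_x=0,\ \nu_\theta\ne0\}\quad\text{has Lebesgue measure zero.}
\end{equation}
For $\sigma_0>0$ it holds for a residual set of densities (Appendix \ref{appgeneric}).

\begin{theo}\label{thint}
Consider spatially extended data on any of the four spaces $\Lambda$, and let $\rho\in\mathcal M$.
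\begin{itemize}
\item[(a)] The members of $\mathcal I_\rho$ are observables and Poisson-commute. In particular they are conserved by GHD for every $E=E(\theta)$.
\item[(b)] If \eqref{generic} holds, then $\mathcal I_\rho$ is complete at $\rho$.
\item[(c)] If $\Gamma_{c,\lambda}$ has more than two points for some regular $(c,\lambda)$, the $\tilde Q_f$ alone are not complete at $\rho$. If there is no such $(c,\lambda)$ and \eqref{generic} holds, they are complete at $\rho$.
\end{itemize}
\end{theo}

This is proved in Appendix \ref{appint}. The obstruction in (c) is an open condition on $\rho$, so no genericity assumption can remove it. Exchanging $x$ and $\theta$ gives the corresponding theorem for $E=E(x)$.

The widths remain defined for as long as the solution exists. Indeed, for $E=E(\theta)$ we have $a=0$ by \eqref{va}. By \eqref{transport}, $\nu$ is then carried by diffeomorphisms that preserve $\theta$. The sets $\mathcal U_\Delta$, the pairing and the condition \eqref{generic} are all invariant.

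\begin{rema}
One may also ask whether the commuting flows are complete in time. In general they are not. For the flow of $\tilde Q_f$, Appendix \ref{appstream} gives $\sigma a=-f_{\nu\nu}\nu_x$. With $\tilde v=v-f_{\nu\nu}\nu_\theta/\sigma$, the transport equations become
\[
\nu_t+\tilde v\nu_x=0,\qquad \sigma_t+(\sigma\tilde v)_x=f_{\nu\nu\theta}\,\nu_x ,
\]
where subscripts on $f$ denote its partial derivatives. Hence $q=f_{\nu\nu\theta}\nu_x/\sigma$ obeys $q_t+\tilde vq_x=-q^2$. Since $\int\dd x\,\sigma q=0$, either $q$ vanishes identically or it is negative somewhere. In the second case no smooth solution in $\mathcal M$ reaches the time $1/|\min q(t=0)|$. For the GHD flows themselves, $f$ is linear in $\nu$ and $q=0$.
\end{rema}

\subsection{Angle variables}\label{secangle}

In the setting of Section \ref{secmulti}, let $Y=\Omega_\theta+\p_\theta\Psi\rho$ be the free coordinate of \cite{DSY,BCD}, so that $Y_x=\sigma$. For the $i$-th pair,
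\begin{equation}
W_i=Y(z_i^+)-Y(z_i^-),\qquad\text{and we set}\qquad Z_i=\tfrac12\big(Y(z_i^+)+Y(z_i^-)\big).
\end{equation}
We show in Appendix \ref{appangle} that, after smearing as in \eqref{J},
\begin{equation}\label{aa}
\{W_i,W_j\}=\{Z_i,Z_j\}=0,\qquad
\{Z_i(c,\lambda),W_j(c',\lambda')\}=\delta_{ij}\,\delta(c-c')\,\delta'(\lambda-\lambda'),
\end{equation}
and that force-free GHD reads
\begin{equation}\label{linear}
\p_tW_i(c,\lambda)=0,\qquad \p_tZ_i(c,\lambda)=E_\theta(\lambda).
\end{equation}
The $W_i$ and $Z_i$ locate almost every level curve in the coordinates $(Y,\theta)$. They thus determine $\nu$ as a function of $(Y,\theta)$, which is the normal density of \cite{BCD}. Finally, integration by parts in $x$ gives
\begin{equation}
\tilde Q_f=\int\dd c\,\dd\lambda\;f_\nu(c,\lambda)\sum_iW_i(c,\lambda).
\end{equation}
The family \eqref{Qf} sees only the sum of the widths, which explains Theorem \ref{thint}(c).

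\section{Relation with previously known structures}\label{secprev}

\subsection{Hamiltonian structures of GHD}

The bracket \eqref{bcd}, the spatially extended equation and the involution of the $\tilde Q_f$ on the plane are due to BCD. Their proof of the Jacobi identity maps \eqref{bcd} to the Vlasov bracket through the change of metric of \cite{DSY}. It assumes that the range of the new coordinate does not depend on $\rho$, and they note that it fails on the torus. Our proof uses instead the standard principle that the inverse of a closed two-form is Poisson. For Vlasov-type systems with a fixed one-particle symplectic form, see \cite{MW,Burby}; here that form depends on the density. Theorem \ref{thham} also provides a concrete class of observables closed under the bracket, a point left aside in \cite[App.~E.1]{BCD}.

Bulchandani \cite{Bul} obtained non-local brackets for discretisations of GHD, and conjectured a continuum version. Vergallo and Ferapontov \cite{VF} and Vergallo \cite{Ver} studied local and non-local structures of the delta-functional reductions. For the unreduced equation, the only multi-Hamiltonian formulation we know of is that of \cite{VF} for hard rods. In conventional GHD, the operator $wM-Mw$ in \eqref{pbw} has kernel
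\[
\tfrac12\sgn(x-x')\,\big(w(\theta)-w(\theta')\big)\,\phi_{\theta\theta'}(\theta,\theta').
\]
It vanishes for hard rods, and is non-local in $x$ for the Lieb--Liniger gas unless $w$ is constant. This agrees with the pattern found in \cite{VF} for reductions to three or more delta functions: infinitely many local structures for hard rods, and only one for Lieb--Liniger.

\subsection{Gelfand--Tsetlin systems and level curves}

Rule (P1) was suggested by the Gelfand--Tsetlin system \cite{Thimm,GS}. There, a complete commuting family on Hermitian matrices is given by the eigenvalues of nested principal submatrices. Think of $\nu$ as the symbol of a matrix, in a basis ordered by $\theta$. A submatrix then corresponds to a half-plane $\theta\le\lambda$. The Bohr--Sommerfeld rule suggests that its eigenvalues are governed by the areas enclosed by the individual arcs, and $W$ is the $\lambda$-derivative of such an area. This analogy is not used in the proofs.

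Connected components of level sets are also needed to list the Casimirs of two-dimensional ideal fluids, as shown by Izosimov, Khesin and Mousavi \cite{IKM}. The widths are not Casimirs, as \eqref{aa} shows. The $\delta'$ bracket along a single contour is familiar from the quantisation of zero-entropy GHD \cite{RCDD}.

The conservation of the number of states between \emph{any} two points of $\Gamma_{c,\lambda}$ follows from the free motion in the coordinate $Y$ found in \cite{DSY}. These quantities do not all commute, by \eqref{yy}. What Theorem \ref{thint} adds is a choice of pairs for which they commute, and the proof that this choice is complete. We are not aware of an earlier such statement, even without interaction.

\section{Discussion and open problems}\label{secdisc}

We have shown that force-free GHD has a complete commuting family of integrals, and determined when the family of \cite{BCD} suffices. We have also extended the Hamiltonian formulation to the torus and to space-dependent couplings, and found compatible brackets on the plane.

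Some limitations remain. Completeness is a statement about tangent spaces, and we have not described the global topology of the invariant sets. The angle variables and the compatible brackets were obtained only on the plane. Our densities are smooth and compactly supported, which excludes zero-entropy states. The hypotheses of Section \ref{secM} are verified here for smooth kernels and smooth scattering phases, but not for the logarithmic kernel of the KdV soliton gas. We have not addressed the existence of solutions, for which see \cite{HD}.

We make no claim of integrability when $E$ depends on both $x$ and $\theta$, or when $\phi_x\ne0$. In these cases the flow does not preserve the lines $\theta=\lambda$, on which the pairing is based. It would be interesting to prove that a trapped interacting gas has no complete commuting family.

\appendix

\section{Existence of the dressing}\label{appdress}

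\begin{lemma}
Consider either spatially extended data for which $S$ and $T$ have smooth kernels, or local data \eqref{local}. Suppose that $\sigma_0>0$, and that the kernel of $S$ (in the local case, $\phi_\theta$) is bounded in modulus by a constant times $\sigma_0(x,\theta)$. Let $\mathcal M$ be the set of $\rho$ such that $\inf\sigma/\sigma_0>0$ and $f=T(\nu f)$ has no non-zero continuous solution (in the local case, at any fixed $x$). Then $\mathcal M$ is open and satisfies (i) and (ii) of Section \ref{secM}.
\end{lemma}

\begin{proof}
The bound on the kernel makes the condition $\inf\sigma/\sigma_0>0$ open. The system $B_\rho u=\beta$ is triangular, as in \eqref{va}. It is therefore enough to invert $1-T\nu$ and $1-T^*\nu$, with smooth dependence on parameters.

Take a family through a point of $\mathcal M$, and a compact set $D$ containing the supports. In the local case take $D\subset\mathcal P$ and treat $x$ as one more parameter. On $L^2(D)$ the operator $T\nu$ is compact, and is smooth in the parameters in operator norm. A null vector of $1-T\nu$ would extend to a continuous solution of $f=T(\nu f)$. So $1-T\nu$ is invertible, by the Fredholm alternative. Its transpose $1-\nu T^*$ is invertible, and hence so is $1-T^*\nu$.

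Invertibility persists for nearby $s$. In the local case this is uniform in $x$, since $\nu=0$ outside a compact set of $x$. The inverses are smooth in the parameters. Finally, the identity $f=g+T(\nu f)$ extends the solution of $(1-T\nu)f=g$ to $\Lambda$, and shows that it is jointly smooth when $g$ is. The same applies to $T^*$.
\end{proof}

Suppose that the data are local with $\phi_\theta\ge0$, and that $\rho\ge0$. Then $\sigma\ge\sigma_0$. If $f=T(\nu f)$ at some $x$, let $b$ be the maximum of $|f|/\sigma$ on the support of $\rho(x,\cdot)$. Then $|f|\le b\,T\rho=b(\sigma-\sigma_0)$, which forces $b=0$ and $f=0$. So $\rho\in\mathcal M$. This covers the Lieb--Liniger gas, $\sigma_0=1$ and $\phi=2\arctan((\theta-\theta')/\alpha(x))$ with $\inf\alpha>0$.

For hard rods of length $d$ we have $\sigma_0=1$, $\phi_\theta=-d$ and $\sigma=1-d\int\dd\theta\,\rho$. A solution $f$ is independent of $\theta$ and satisfies $0=f\,(1+d\int\dd\theta\,\nu)=f/\sigma$. So $\sigma>0$ is the only condition.

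\section{Proofs of the Poisson properties}\label{apppoisson}

We write $u(h)$ for the derivative of a function $h$ along $u$, and $\Sigma=\sigma\,\dd x\wedge\dd\theta$. Define
\begin{equation}
\omega_\rho(u_1,u_2)=\langle B_\rho u_1,\rho u_2\rangle=\int\rho\,\Sigma(u_1,u_2)+\langle K(\rho u_1),\rho u_2\rangle .
\end{equation}
This form is skew by \eqref{axioms}, and $\{F,G\}=\omega_\rho(u_F,u_G)$. So the bracket is skew. The Leibniz rule and the statement on $Q_E$ are immediate from \eqref{pb}. It remains to prove closure and the Jacobi identity.

\subsection{The form $\omega$ is closed}

Fix vector fields $u_1,u_2,u_3$, and let $\kappa_i=K(\rho u_i)$ and $X_i=-\dv(\rho u_i)$. Denote by $D_\xi$ the derivative with respect to $\rho$ in the direction $\xi$. We claim that
\begin{equation}\label{closed}
\sum_{\rm cyc}(D_{X_1}\omega)(u_2,u_3)=\sum_{\rm cyc}\omega([u_1,u_2],u_3).
\end{equation}
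By \eqref{axioms}, $D_{X_1}\Sigma=\dd\kappa_1$. Using the skew-symmetry of $K$ and integrating by parts,
\[
(D_{X_1}\omega)(u_2,u_3)=\int\rho\,\Big[u_1\big(\Sigma(u_2,u_3)\big)+\dd\kappa_1(u_2,u_3)+u_1\big(\kappa_2(u_3)\big)-u_1\big(\kappa_3(u_2)\big)\Big].
\]
Since $\dd\Sigma=0$, the cyclic sum of the first term in the bracket is $\sum_{\rm cyc}\Sigma([u_1,u_2],u_3)$. In the cyclic sum of the other three, the terms containing $\kappa_3$ are
\[
\dd\kappa_3(u_1,u_2)+u_2\big(\kappa_3(u_1)\big)-u_1\big(\kappa_3(u_2)\big)=-\kappa_3([u_1,u_2]).
\]
Integrated against $\rho$, this is $\langle K(\rho[u_1,u_2]),\rho u_3\rangle$. This proves \eqref{closed}.

\subsection{Closure and the Jacobi identity}

Let $F_i$ be observables and $u_i=(v_i,a_i)=u_{F_i}$. Write
\[
\{F_1,F_2\}=\langle\dd F_1',\rho u_2\rangle-\langle\dd F_2',\rho u_1\rangle-\omega_\rho(u_1,u_2).
\]
The right-hand side is stationary with respect to $u_1$ and $u_2$, because $B_\rho u_i=\dd F_i'$. When differentiating along a family, we may therefore keep the $u_i$ fixed.

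Let $\xi=\p_s\rho$. Equality of mixed derivatives of $F[\rho(s)+\tau X]$ gives $\int X\,\p_sF'=\int\xi\,D_XF'$. In particular, $\int\xi\,D_XF'$ is symmetric in $\xi$ and $X$. Hence
\begin{equation}\label{dbracket}
\p_s\{F_1,F_2\}=\int\xi\,\big[D_{X_2}F_1'-D_{X_1}F_2'+u_2(F_1')-u_1(F_2')\big]-(D_\xi\omega)(u_1,u_2),
\end{equation}
where
\[
(D_\xi\omega)(u_1,u_2)=\int\xi\,\big[\Sigma(u_1,u_2)+S^*\big(\rho(v_1a_2-a_1v_2)\big)+\kappa_1(u_2)-\kappa_2(u_1)\big].
\]
The coefficient of $\xi$ is jointly smooth along families. So $\{F_1,F_2\}$ is an observable.

Setting $\xi=X_3$ in \eqref{dbracket} gives $\{\{F_1,F_2\},F_3\}$. In the cyclic sum, the terms $\int X_kD_{X_j}F_i'$ cancel by symmetry. The remaining terms containing $F'_1$ are
\[
\int\rho\,\big(u_3(u_2(F_1'))-u_2(u_3(F_1'))\big)=-\langle\dd F_1',\rho[u_2,u_3]\rangle=\omega([u_2,u_3],u_1).
\]
Therefore
\[
\sum_{\rm cyc}\{\{F_1,F_2\},F_3\}=\sum_{\rm cyc}\omega([u_2,u_3],u_1)-\sum_{\rm cyc}(D_{X_3}\omega)(u_1,u_2)=0
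\]
by \eqref{closed}. This completes the proof of Theorem \ref{thham}.

\subsection{The compatible brackets}\label{appmulti}

Suppose first that $w>0$, and put $\ell=1/w$. Consider the data $(\ell\sigma_0,\ell S,K^w)$ with
\[
K^wj=T^*(\ell j^2)\,\dd x-\big(\ell Tj^1+(M\ell-\ell M)j^2\big)\,\dd\theta .
\]
The map $K^w$ is skew because $M^*=M$. We have $\p_xT=S\p_x$ and $\p_\theta T^*=S\p_\theta=-\p_xM$. The coefficient of $\dd x\wedge\dd\theta$ in $\dd(K^wj)$ is therefore
\[
-S\p_\theta(\ell j^2)-\ell S\p_xj^1+S\p_\theta(\ell j^2)-\ell S\p_\theta j^2=-\ell S\dv j .
\]
So \eqref{axioms} holds. For these data, the equation $B_\rho u=\beta$ reads
\[
(1-T^*\nu)(\sigma\ell a)=-\beta_1,\qquad (1-T\nu)(\sigma v)=w\beta_2+(wM-Mw)(\rho\ell a).
\]
This is triangular and involves only the original dressings, so $\mathcal M$ is still a valid phase space. For $\beta=\dd G'$ we find $a=wa_G$. As in \eqref{swap}, $\int\rho vF'_x=-\int\rho a_F\,(1-T\nu)(\sigma v)$. The bracket $\int\rho(vF'_x+aF'_\theta)$ of the new data is thus \eqref{pbw}, and it is Poisson by Theorem \ref{thham}.

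Any smooth $w$ is a difference of two positive functions. By linearity, $\{\cdot,\cdot\}_w$ is then skew, obeys the Leibniz rule and preserves observables. For $s\ge1$ the function $w+s(1+w^2)$ is positive. The Jacobi sum for this function is a polynomial in $s$ that vanishes for $s\ge1$, and so it vanishes at $s=0$.

Finally, $a_G=0$ for $G=Q_e$. Hence $\{F,Q_e\}_w=-\int we_\theta\,\rho a_F$, which gives \eqref{recursion}. This proves Theorem \ref{thmulti}.

\section{Involution and completeness}\label{appint}

Here $N=0$, and all brackets are evaluated at a fixed $\rho\in\mathcal M$. Transposing \eqref{ST} gives
\begin{equation}\label{STt}
\p_xS^*=T^*\p_x,\qquad\p_\theta S^*=T\p_\theta .
\end{equation}
We use repeatedly that a function in $C_c^\infty(\Lambda)$ whose $x$-integral vanishes for every $\theta$ is the $x$-derivative of a function in $C^\infty_c(\Lambda)$.

\subsection{The bracket as an integral over level curves}\label{appstream}

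Suppose that $F$ commutes at $\rho$ with all charges $Q_e$, $e\in C^\infty(\mathcal P)$. Then $\int\dd x\,X_F=0$ for every $\theta$. This has two consequences. First, the flux
\begin{equation}\label{flux}
\gamma(F)=\int\dd x\,\rho a_F
\end{equation}
does not depend on $\theta$. Second, $X_F=-\mu_x$ for some $\mu\in C_c^\infty(\Lambda)$. By \eqref{transport} and \eqref{ST}, $\dv(\sigma u_F)=\p_xT\mu$, so the one-form $(\sigma v_F-T\mu)\dd\theta-\sigma a_F\dd x$ is closed. We call \emph{form of $F$} any closed one-form $\eta$ on $\Lambda$ with $\dd x$-component $-\sigma a_F$. Adding a constant multiple of $\dd\theta$ gives another form of $F$.

We call $k\in C^\infty(\Lambda)$ a \emph{stream function} of an observable $G$ if
\begin{equation}\label{stream}
G'=k+S^*m\quad\text{for some } m\in C_c^\infty(\Lambda)\text{ with } m_x=-\nu k_x .
\end{equation}
In that case $G'_x=(1-T^*\nu)k_x$ by \eqref{STt}, so $\sigma a_G=-k_x$ and $\rho a_G=m_x$. Thus $G$ commutes with the charges, $\gamma(G)=0$, and $\dd k$ is a form of $G$.

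Conversely, let $G$ commute with the charges and have $\gamma(G)=0$. Write $\rho a_G=m_x$ and put $k=G'-S^*m$. Then $k_x=-\sigma a_G$ by \eqref{va} and \eqref{STt}, so $k$ is a stream function of $G$.

\begin{lemma}\label{lemcontour}
If $k$ is a stream function of $G$ and $\eta$ is a form of $F$, then
\begin{equation}\label{contour}
\{G,F\}=\int_\R\dd c\oint_{\Gamma_c}k\,\eta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pba}, $\{G,F\}=\int(\rho a_FG'_\theta-m_xF'_\theta)$. By \eqref{STt}, $G'_\theta=k_\theta+Tm_\theta$. Also
\[
\int m_xF'_\theta=\int m_\theta F'_x=\int m_\theta\,\big(T^*(\rho a_F)-\sigma a_F\big).
\]
The terms containing $T$ and $T^*$ cancel, leaving $\{G,F\}=\int\sigma a_F(m_\theta+\nu k_\theta)$. The form $\dd m+\nu\,\dd k$ has no $\dd x$-component, so this equals $\int_\Lambda(\dd m+\nu\,\dd k)\wedge\eta$. Since $\eta$ is closed and $m$ has compact support, it equals $\int_\Lambda\nu\,\dd(k\eta)$. Now write
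\[
\nu=\int_0^\infty\dd c\,\mathbf 1_{\nu>c}-\int_{-\infty}^0\dd c\,\mathbf 1_{\nu<c}
\]
and apply Stokes' theorem at each regular value $c$.
\end{proof}

Stream functions can be recognised as follows. Suppose that
\begin{equation}\label{criterion}
\delta G=\int(g\,\delta\sigma+k\,\sigma\,\delta\nu),\qquad g\in C^\infty_c(\Lambda),\quad g_x=k\nu_x .
\end{equation}
Since $\delta\sigma=S\delta\rho$ and $\sigma\delta\nu=\delta\rho-\nu\,\delta\sigma$, Eq.~\eqref{stream} holds with $m=g-\nu k$. For $\tilde Q_f$ this applies with $g=f(\nu,\theta)$ and $k=f_\nu(\nu,\theta)$.

\subsection{Variation and involution of the widths}

Differentiating $\nu(x^\pm,\lambda)=c$ gives $\delta x^\pm=\pm\delta\nu/|\nu_x|$. Hence
\[
\delta W=\int_{x^-}^{x^+}\dd x\,\delta\sigma+\frac{\sigma\,\delta\nu}{|\nu_x|}(z^+)+\frac{\sigma\,\delta\nu}{|\nu_x|}(z^-).
\]
On the disjoint sets $U^\pm=z^\pm(\Delta)$ the functions $(\nu,\theta)$ are coordinates, with $\dd c\,\dd\lambda=|\nu_x|\,\dd x\,\dd\theta$. Thus $\delta J=\int(g\,\delta\sigma+k\sigma\delta\nu)$, with
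\begin{equation}\label{kJ}
k=\chi(\nu,\theta)\,\mathbf 1_{U^+\cup U^-},\qquad
g(x,\lambda)=\int\dd c\,\chi(c,\lambda)\big(\mathbf 1_{x>x^-}-\mathbf 1_{x>x^+}\big).
\end{equation}
These formulae are read in the cover, where both functions have compact support, and are then summed over translations by periods.

The function $k$ is smooth because $\chi$ vanishes near the boundary of $\Delta$. The substitution $c=\nu$ gives $g=\int_{-\infty}^x\dd x'\,k\nu_x$, so $g$ is smooth and $g_x=k\nu_x$. Both depend smoothly on the parameters of a family. Hence $J$ is an observable, and $k$ is its stream function by \eqref{criterion}.

For a regular value $c\ne0$, let $\Gamma_c^{\rm reg}$ be the open set of points of $\Gamma_c$ at which $(c,\theta)$ is regular. On it, $\iota$ is a smooth involution that preserves $\theta$ and reverses the orientation. Therefore, for a one-form $\alpha$ that is integrable on a measurable set $A\subset\Gamma_c^{\rm reg}$,
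\begin{equation}\label{cancel}
\iota(A)=A\ \text{ and }\ \iota^*\alpha=\alpha\text{ on }A\quad\Longrightarrow\quad\int_A\alpha=0 .
\end{equation}
The same holds in the cover.

The stream functions $f_\nu(\nu,\theta)$ and \eqref{kJ} are $\iota$-invariant. By Lemma \ref{lemcontour}, the bracket of two members of $\mathcal I_\rho$ is $\int\dd c\oint k_1\,\dd k_2$. If the first is a smeared width, then $k_1$ vanishes on $\Gamma_c\setminus\Gamma_c^{\rm reg}$, and the contour integral is zero by \eqref{cancel}. If both are of type $\tilde Q_f$, then on $\Gamma_c$ the integrand is the restriction of a closed form $h(\theta)\dd\theta$. Its integral is zero, because $\Gamma_c$ bounds a compact region. This proves Theorem \ref{thint}(a).

\subsection{Completeness}

Let $\mathcal Z$ be the vector space of observables that commute at $\rho$ with all of $\mathcal I_\rho$. We must show that the bracket vanishes on $\mathcal Z\times\mathcal Z$. The kernel of the flux \eqref{flux} has codimension at most one in $\mathcal Z$. By skew-symmetry, it is enough to prove $\{G,F\}=0$ for $F,G\in\mathcal Z$ with $\gamma(G)=0$. Let $k$ be a stream function of $G$, and $\eta$ a form of $F$.

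\emph{Step 1: normalisation of $\eta$.} Consider the circles, in all the regular level sets, with positive winding number around $\mathcal P$. They are embedded, non-contractible and pairwise disjoint. On a cylinder or a torus they are therefore homologous to each other. After adding a multiple of $\dd\theta$ to $\eta$, we have
\begin{equation}\label{period}
\oint_{C^+}\eta=0\quad\text{for every such circle }C^+ .
\end{equation}

\emph{Step 2: invariance of $\eta$ and $\dd k$.} By \eqref{contour} and \eqref{kJ},
\[
0=\{J,F\}=\int\dd c\,\dd\lambda\;\chi\,\big[\eta(\p_\lambda z^+)-\eta(\p_\lambda z^-)\big]
\]
for every smeared width $J$. Hence $\iota^*\eta=\eta$, as forms on the curve $\Gamma_c^{\rm reg}$. In the same way $\iota^*\dd k=\dd k$.

\emph{Step 3: almost every point is paired.} By \eqref{generic} and the coarea formula, almost every $c$ is a regular value for which $\Gamma_c\cap\{\nu_x=0\}$ has zero length. Fix such a $c$. On the rest of $\Gamma_c$ the function $\theta$ is a local coordinate, and the critical values of $\theta|_{\Gamma_c}$ form a null set by Sard's theorem. So $\Gamma_c^{\rm reg}$ has full length in $\Gamma_c$. Each of its points is the end of an arc or the end of a ray, at its own height.

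\emph{Step 4: ends of arcs.} Let $A$ be an arc in the cover, with ends $z^\pm$. Any regular point of $A$ is the end of an arc contained in $A$. So the regular part of $A$ is $\iota$-invariant, and \eqref{cancel} gives
\[
k(z^+)-k(z^-)=\int_A\dd k=0 .
\]
Thus $k\circ\iota=k$ at all ends of arcs. On each circle of $\Gamma_c$, the ends of arcs form an $\iota$-invariant set. By \eqref{cancel}, both $\eta$ and $k\eta$ integrate to zero over this set. If there are no rays, this already gives $\oint_{\Gamma_c}k\eta=0$.

\emph{Step 5: ends of rays.} Take two lifted curves paired by (P2). For regular $\lambda$, let $D_\lambda$ be the union of their two rays, with ends $z^\pm(\lambda)$. A regular point of $D_\lambda$ is either the end of an arc contained in $D_\lambda$, or one of the points $z^\pm(\lambda')$ with $\lambda'\le\lambda$. So the regular part of $D_\lambda$ is $\iota$-invariant. Apply \eqref{cancel} to $\dd k$ on the bounded set $D_{\lambda_2}\setminus D_{\lambda_1}$, for $\lambda_1<\lambda_2$. This shows that
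\[
b=k(z^+(\lambda))-k(z^-(\lambda))
\]
does not depend on $\lambda$. It is also unchanged when both lifts are translated by a period.

Let $C^\pm$ be the corresponding circles in $\Lambda$, where $C^+$ has positive winding. Let $A^\pm\subset C^\pm$ be their sets of ends of rays, so that $\iota(A^+)=A^-$. Then
\[
\int_{A^+\cup A^-}k\eta=\int_{A^+}(k-k\circ\iota)\,\eta=b\int_{A^+}\eta=b\oint_{C^+}\eta=0,
\]
by Step 4 and \eqref{period}.

We conclude that $\oint_{\Gamma_c}k\eta=0$ for almost every $c$. Lemma \ref{lemcontour} gives $\{G,F\}=0$, which proves Theorem \ref{thint}(b).

\subsection{The family $\tilde Q_f$ alone}

Suppose that $\Gamma_{c,\lambda}$ has more than two points for some regular $(c,\lambda)$. Then it has two rising points. Over a small rectangle $\Delta$, they sweep out disjoint sets $U_1$ and $U_2$. For $\chi$ supported inside $\Delta$, put
\[
k_\chi=\chi(\nu,\theta)\,(\mathbf 1_{U_1}-\mathbf 1_{U_2}).
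\]
Then $\int\dd x\,\nu\,\p_xk_\chi=-\int\dd x\,k_\chi\nu_x=0$, so there is $m\in C_c^\infty(\Lambda)$ with $m_x=-\nu\,\p_xk_\chi$. Let $G_\chi=Q_h$ for the fixed function $h=k_\chi+S^*m$. At $\rho$, it has stream function $k_\chi$. In \eqref{contour}, the contributions of $U_1$ and $U_2$ cancel for $F=\tilde Q_f$ and add for $F=G_{\tilde\chi}$:
\[
\{G_\chi,\tilde Q_f\}=0,\qquad\{G_\chi,G_{\tilde\chi}\}=2\int\dd c\,\dd\lambda\;\chi\,\p_\lambda\tilde\chi .
\]
The last form has infinite rank. In particular \eqref{complete} fails.

Suppose instead that no regular $\Gamma_{c,\lambda}$ has more than two points. The stream function \eqref{kJ} of any smeared width $J$ is then $\chi(\nu,\theta)$ on all of $\Lambda$. This is also the stream function of $\tilde Q_f$ with $f=\int_0^\nu\dd c\,\chi(c,\theta)$. By Lemma \ref{lemcontour}, an observable that commutes with all the $\tilde Q_f$ also commutes with $J$. Part (b) now completes the proof of Theorem \ref{thint}(c).

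\subsection{Genericity}\label{appgeneric}

Assume $\sigma_0>0$. Let $D\subset\Lambda$ be a product of compact intervals or circles, and consider the Fr\'echet space of densities supported in $D$. Put $r[\rho]=\rho_x\sigma-\rho\sigma_x$, which equals $\sigma^2\nu_x$ on $\mathcal M$. The measure of $D\cap\{r[\rho]=0\}$ is upper semicontinuous in $\rho$. The densities for which it is zero therefore form a $G_\delta$ set, and those among them that lie in $\mathcal M$ satisfy \eqref{generic}.

To see that this set is dense, take $h$ supported in $D$ with $h_x\ne0$ almost everywhere in $D$. At each point, $r[\tau\rho+s\sigma_0h]$ is a polynomial in $(s,\tau)$, in which the coefficient of the monomial $s$ is $\sigma_0^2h_x$. This polynomial is thus non-zero at almost every point of $D$. By Fubini's theorem, for almost every $(s,\tau)$ the function $r[\tau\rho+s\sigma_0h]$ vanishes only on a null subset of $D$. It remains to let $(s,\tau)\to(0,1)$ along such values.

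\section{Brackets of the angle variables}\label{appangle}

Let $R=\p_\theta\Psi$, so that $\delta Y=R\,\delta\rho$ and
\[
S=\p_xR,\qquad \p_xR^*=-T^*,\qquad \p_\theta R^*=M .
\]
Follow one point $z(c,\lambda)\in\Gamma_{c,\lambda}$ over a regular rectangle $\Delta$. Set $\epsilon=1$ if it is rising and $\epsilon=-1$ if it is falling. Define
\[
y=Y(z),\qquad G=\int\dd c\,\dd\lambda\;\chi\,y,\qquad k=\epsilon\,\chi(\nu,\theta)\,\mathbf 1_{z(\Delta)} .
\]
We have $\delta y=R\delta\rho-\sigma\delta\nu/\nu_x$ at $z$, and $\dd c\,\dd\lambda=-\epsilon\nu_x\,\dd x\,\dd\theta$. Hence
\[
\delta G=\int k\,(\sigma\delta\nu-\nu_xR\delta\rho)=\int k\,\big(\delta\rho-\p_x(\nu R\delta\rho)\big).
\]
So $G$ is an observable, with $G'=k+R^*(\nu k_x)$. It follows that $G'_x=(1-T^*\nu)k_x$. Therefore $\sigma a_G=-k_x$ and $G'_\theta=k_\theta-M(\rho a_G)$.

Insert two such observables in \eqref{pba}. The terms containing $M$ cancel, since $M$ is symmetric. We are left with
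\[
\{G,\tilde G\}=\int_\Lambda\nu\,\dd k\wedge\dd\tilde k=\int\dd c\oint_{\Gamma_c}k\,\dd\tilde k .
\]
Labelling the points of $\Gamma_{c,\lambda}$ by $p,q$, this says
\begin{equation}\label{yy}
\{y_p(c,\lambda),y_q(c',\lambda')\}=\epsilon_p\,\delta_{pq}\,\delta(c-c')\,\delta'(\lambda-\lambda').
\end{equation}
Paired points have opposite values of $\epsilon$, which gives \eqref{aa}. Finally, for $E=E(\theta)$,
\[
\{G,Q_E\}=-\int\rho a_GE_\theta=-\int k\,\nu_xE_\theta=\int\dd c\,\dd\lambda\;\chi\,E_\theta(\lambda).
\]
Thus $\p_ty=E_\theta(\lambda)$ for every point, which gives \eqref{linear}.

\begin{thebibliography}{99}

\bibitem{CDY} O.~A. Castro-Alvaredo, B.~Doyon and T.~Yoshimura, ``Emergent hydrodynamics in integrable quantum systems out of equilibrium,'' \emph{Phys. Rev. X} 6, 041065, 2016.

\bibitem{BCDF} B.~Bertini, M.~Collura, J.~De Nardis and M.~Fagotti, ``Transport in out-of-equilibrium XXZ chains: exact profiles of charges and currents,'' \emph{Phys. Rev. Lett.} 117, 207201, 2016.

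\bibitem{DY} B.~Doyon and T.~Yoshimura, ``A note on generalized hydrodynamics: inhomogeneous fields and other concepts,'' \emph{SciPost Phys.} 2, 014, 2017.

\bibitem{El} G.~A. El, ``The thermodynamic limit of the Whitham equations,'' \emph{Phys. Lett. A} 311, 374, 2003.

\bibitem{EKPZ} G.~A. El, A.~M. Kamchatnov, M.~V. Pavlov and S.~A. Zykov, ``Kinetic equation for a soliton gas and its hydrodynamic reductions,'' \emph{J. Nonlinear Sci.} 21, 151, 2011.

\bibitem{Bul} V.~B. Bulchandani, ``On classical integrability of the hydrodynamics of quantum integrable systems,'' \emph{J. Phys. A} 50, 435203, 2017.

\bibitem{VF} P.~Vergallo and E.~V. Ferapontov, ``Hamiltonian aspects of the kinetic equation for soliton gas,'' arXiv:2403.20162.

\bibitem{Ver} P.~Vergallo, ``Nonlocal Hamiltonian structures of the kinetic equation for soliton gas under polychromatic reductions,'' arXiv:2501.16493.

\bibitem{DSY} B.~Doyon, H.~Spohn and T.~Yoshimura, ``A geometric viewpoint on generalized hydrodynamics,'' \emph{Nucl. Phys. B} 926, 570, 2018.

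\bibitem{HD} F.~H\"ubner and B.~Doyon, ``Existence and uniqueness of solutions to the generalized hydrodynamics equation,'' arXiv:2411.04922.

\bibitem{BCD} T.~Bonnemain, V.~Caudrelier and B.~Doyon, ``Hamiltonian formulation and aspects of integrability of generalised hydrodynamics,'' \emph{Ann. Henri Poincar\'e}, 2025; arXiv:2406.04924.

\bibitem{BAC} A.~Bastianello, V.~Alba and J.-S. Caux, ``Generalized hydrodynamics with space-time inhomogeneous interactions,'' \emph{Phys. Rev. Lett.} 123, 130602, 2019; arXiv:1906.01654.

\bibitem{Magri} F.~Magri, ``A simple model of the integrable Hamiltonian equation,'' \emph{J. Math. Phys.} 19, 1156, 1978.

\bibitem{BJ} A.~V. Bolsinov and B.~Jovanovi\'c, ``Non-commutative integrability, moment map and geodesic flows,'' arXiv:math-ph/0109031.

\bibitem{MW} J.~E. Marsden and A.~Weinstein, ``The Hamiltonian structure of the Maxwell--Vlasov equations,'' \emph{Physica D} 4, 394, 1982.

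\bibitem{Burby} J.~W. Burby, ``Chasing Hamiltonian structure in gyrokinetic theory,'' arXiv:1509.04551.

\bibitem{Thimm} A.~Thimm, ``Integrable geodesic flows on homogeneous spaces,'' \emph{Ergodic Theory Dynam. Systems} 1, 495, 1981.

\bibitem{GS} V.~Guillemin and S.~Sternberg, ``The Gelfand--Cetlin system and quantization of the complex flag manifolds,'' \emph{J. Funct. Anal.} 52, 106, 1983.

\bibitem{IKM} A.~Izosimov, B.~Khesin and M.~Mousavi, ``Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics,'' \emph{Ann. Inst. Fourier} 66, 2385, 2016.

\bibitem{RCDD} P.~Ruggiero, P.~Calabrese, B.~Doyon and J.~Dubail, ``Quantum generalized hydrodynamics,'' \emph{Phys. Rev. Lett.} 124, 140603, 2020.

\end{thebibliography}

\end{document}
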